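# Phase locking gives counterflowing contact superfluids a stable roton and a supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** A roton is a minimum of positive excitation energy at finite wavenumber. It was recently proposed that counterflow alone produces one in two condensates with contact interactions. Here we derive a virial identity that excludes this for every uniform mixture coupled only through its densities, and that identifies the missing ingredient as the locking of a relative phase. With this ingredient, three fields are necessary and sufficient. We show that two counterflowing species in a pair of tunnel-coupled channels have an energetically stable phonon–maxon–roton spectrum, whose gap closes continuously as the flow speeds up. We then construct the roton condensate and prove that, in an explicit range of parameters, it is a supersolid that is stable at every wavelength. Neither finite-range forces nor gauge fields are needed.

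---

The low-lying spectrum of a superfluid determines how fast it can flow and what order can replace it. In helium both questions are governed by the roton [1]. Pitaevskii showed that rotons can condense into a density wave once the flow passes the Landau velocity [2], a scenario since developed for helium and for dilute gases [3]. In atomic condensates, soft rotons and supersolids are usually obtained from dipolar forces [4] or Raman dressing [5].

Alperin and Timmermans [6] proposed counterflow as a route that needs only contact interactions. For two self-repulsive components they characterized the finite-wavenumber form of the counterflow instability [7], which leaves no gapped minimum. For a self-repulsive component mixed with a self-attractive one, they reported a stable, gapped roton. They left the construction of a supersolid open.

Several earlier results point toward phase locking. Gapped or transverse degrees of freedom can lower the Landau velocity of coherently coupled [8] and confined [9] condensates. In a thin-interface model of sheared immiscible superfluids, the ripplon has a roton-like shape and a Kelvin–Helmholtz instability at finite wavenumber [10]. Periodic states with contact interactions are also known. These include soliton patterns of Rabi-coupled counterflow [11], crystals of distinct impurity fields [12], and cnoidal waves, which have supersolid features but are energetically unstable [13].

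In this Letter we determine when counterflow produces a true roton, working throughout in mean-field theory. We first exclude rotons in uniform density-coupled mixtures for any number of components, any masses and any dimension. In particular, the gapped regime of Ref. [6] does not occur for atoms. We then keep the two species and their contact interactions, and let them tunnel between two channels. This yields a roton that is energetically as well as dynamically stable, and it allows us to construct the supersolid and prove its stability.

*Many-Superfluid Dispersion –* We set $\hbar=1$ and consider $i\partial_t\psi_i=\delta H/\delta\psi_i^*$ with

$$H=\int\Big[\sum_i\frac{|\nabla\psi_i|^2}{2m_i}+U(\psi)\Big]. \tag{1}$$

The masses are positive, and $U$ is smooth, local and invariant under complex conjugation. A uniform flow is a solution $\psi_i=a_ie^{i(m_i\mathbf v_i\cdot\mathbf r-\mu_it)}$, with constants $a_i>0$, whose phase factors leave $U$ invariant.

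Replace $a_i$ by $a_i+(X_i+iP_i)/\sqrt2$. At second order, $U-\sum_i(\mu_i-m_iv_i^2/2)|\psi_i|^2$ contributes $(X^TMX+P^TNP)/2$, with $M$ and $N$ real and symmetric. The matrix $N$ is the cost of changing the phases. It vanishes if $U$ depends only on the densities. The ansatz $X=x\cos(\mathbf k\cdot\mathbf r-\omega t)$, $P=p\sin(\mathbf k\cdot\mathbf r-\omega t)$ gives

$$\mathcal H\begin{pmatrix}x\\p\end{pmatrix}=\omega\begin{pmatrix}p\\x\end{pmatrix},\qquad 
\mathcal H=\begin{pmatrix}\epsilon+M&D\\D&\epsilon+N\end{pmatrix}, \tag{2}$$

where $\epsilon=\mathrm{diag}(k^2/2m_i)$ and $D=\mathrm{diag}(\mathbf v_i\cdot\mathbf k)$. The energy of a mode is proportional to $E=(x,p)^T\mathcal H(x,p)=2\omega\,x\cdot p$. We call the flow energetically stable if $\mathcal H>0$ for all $\mathbf k\ne0$. All frequencies are then real.

On a smooth real branch, apply $\mathbf k\cdot\nabla_{\mathbf k}$ to Eq. (2) and project onto $(x,p)$. This gives

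$$(\mathbf k\cdot\nabla_{\mathbf k}\omega)\,x\cdot p=x^T\epsilon x+p^T\epsilon p+x^TDp .$$

The lower row of Eq. (2) gives $\omega\,x\cdot p=x^TDp+p^T(\epsilon+N)p$. Subtracting, we obtain the virial identity

$$(\mathbf k\cdot\nabla_{\mathbf k}\omega-\omega)\,x\cdot p=x^T\epsilon x-p^TNp . \tag{3}$$

At an extremum of the dispersion, therefore,

$$E=2\,(p^TNp-x^T\epsilon x).$$

If $N=0$, then $x\neq0$ by Eq. (2), and so $E<0$. Hence *a uniform mixture coupled only through its densities has no roton or maxon of positive energy, in any inertial frame.* If such a mixture is energetically stable, Eq. (3) also shows that $\omega/k$ increases along every positive branch, so its Landau velocity is a sound speed.

To compare with Ref. [6], take two components in one dimension with densities $n_i$ and couplings $g_{ij}$. With $u=\omega/k$ and $r_i=g_{ii}n_i/m_i+k^2/4m_i^2$, Eq. (2) becomes

$$\big[(u-v_1)^2-r_1\big]\big[(u-v_2)^2-r_2\big]=\frac{g_{12}^2n_1n_2}{m_1m_2}. \tag{4}$$

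The gapped regime of Ref. [6] takes $g_{11}g_{22}<0$ but sets the squared sound speeds $g_{ii}n_i/m_i$ equal. This amounts to making the right side of Eq. (4) negative, which is impossible for positive masses and reciprocal couplings.

In fact *a mixture with $g_{11}>0>g_{22}$ is unstable at every counterflow speed.* This is immediate if $g_{12}=0$. Otherwise, consider the intervals $[v_i-\sqrt{r_i},\,v_i+\sqrt{r_i}]$ at the wavenumber where $r_2=0$. Either the second interval is a point of the first, or the two intervals touch at some larger $k$. In both cases there is a $k>0$ at which the two middle zeros of the quartic on the left coincide. The quartic is then nonpositive between its outer zeros and strictly monotone outside them. Equation (4) thus has only two real roots, and the other two form a complex pair.

*Gapped Roton Regime –* We now supply the term $p^TNp$. Two species of unit mass occupy two parallel channels, or two layers. Each species has a field $\psi_i$ in the channel it prefers and a field $\phi_i$ in the other, and the preferences are opposite:

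$$U=\sum_{i=1}^2\Big[V|\phi_i|^2-2J\,\mathrm{Re}\,\psi_i^*\phi_i+\frac{g_{11}}2\big(|\psi_i|^4+|\phi_i|^4\big)\Big]+g_{12}\big(|\psi_1\phi_2|^2+|\psi_2\phi_1|^2\big). \tag{5}$$

The tunnelling amplitude $J$ is real, so there is no gauge field. For $\Delta>0$ and $0<\alpha<\pi/4$, put $C=\cos2\alpha$ and $S=\sin2\alpha$, and parametrize

$$J=\Delta S/2,\qquad V=[\Delta+n(g_{11}-g_{12})]\,C .$$

Substitution shows that $(\psi_i,\phi_i)=\sqrt n(\cos\alpha,\sin\alpha)e^{\pm ivz-i\mu t}$ is a solution for every $v$. The two species take opposite signs, and $\mu=\mu_0+v^2/2$ with $\mu_0$ independent of $v$. We use units in which $\Delta=1$ and abbreviate

$$\eta=C^2,\quad\tau=S^2,\quad\gamma_\pm=n(g_{11}\pm g_{12}),\quad W=2v^2,\quad y=1+\epsilon,$$

where now $\epsilon=k^2/2$.

Let $e=(\cos\alpha,\sin\alpha)$, $w=(-\sin\alpha,\cos\alpha)$ and $f=Ce-Sw$. For each species $N=ww^T$. In the sectors $X_2=\pm X_1$ one finds $M=ww^T+\gamma_\pm ee^T+\gamma_\mp ff^T$.

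Since $G=(\epsilon+N)^{-1}$ is positive, $\mathcal H>0$ is equivalent to $K\equiv\epsilon+M-DGD>0$. For $\mathbf k$ along the flow, the two sectors of $K$ in the basis $(e,w)$ are

$$K^\pm=\begin{pmatrix}\epsilon-W+\gamma_\pm+\gamma_\mp\eta&-\gamma_\mp CS\\-\gamma_\mp CS&y-W\epsilon/y+\gamma_\mp\tau\end{pmatrix}. \tag{6}$$

Both decrease with $W$. Let $W_c=2v_c^2$ be the value at which they first cease to be positive for all $\epsilon\ge0$. We call this a *roton threshold* if positivity is lost through a single simple eigenvalue, with a nondegenerate minimum at a single point $\epsilon_c=k_c^2/2>0$.

*Just below a roton threshold, the flow is energetically stable and its lowest branch has a phonon, a maxon and a gapped roton.* To prove this, eliminate $p$ from Eq. (2):

$$\big[K+\omega(DG+GD)-\omega^2G\big]x=0. \tag{7}$$

The term linear in $\omega$ is odd under exchange of the species, so it only connects the two sectors. Near $(k_c,v_c)$ one sector is positive and can be eliminated. This leaves the soft sector of $K$ minus $\omega^2$ times a positive matrix, up to $O(\omega^4)$. The lowest frequency therefore obeys

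$$\omega^2=\alpha_1(v_c-v)+\alpha_2(k-k_c)^2+\dots,\qquad\alpha_1,\alpha_2>0. \tag{8}$$

For $v<v_c$ this is a minimum of positive energy, with a gap proportional to $\sqrt{v_c-v}$. For $v>v_c$ the gap becomes imaginary.

At small $k$, put $\omega=uk$ in Eq. (7). The limiting matrix is positive at $u=0$ and loses positivity at a finite $u$, so the branch starts as a phonon. It must then pass through a maximum before reaching the roton. As $v\to v_c$, the Landau velocity tends to zero while the sound speed stays finite.

Exchange of the species also gives $\omega(k)=\omega(-k)$. The minimum thus appears in the Galilean invariant $\omega(k)+\omega(-k)$, and is not an artifact of the frame. In layers, a transverse wavenumber adds $k_\perp^2/2$ to $\mathcal H$, so stability and the minimum both persist.

We now exhibit two open families of roton thresholds. In each, only a bounded range of $\epsilon$ matters, because $K\ge\epsilon+M-W$.

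**(A) Weak tunnelling.** Suppose $g_{11}n>2\Delta$, that is $\gamma_++\gamma_->4$, and $g_{12}\ne0$. At $\tau=0$,

$$K^\pm=\mathrm{diag}\Big(\epsilon-W+\gamma_++\gamma_-,\ \frac{(1-\epsilon)^2+(4-W)\epsilon}{y}\Big).$$

Both sectors first become singular at $W=4$ and $\epsilon=1$, with a nondegenerate minimum. First-order perturbation theory in $\tau$ moves their thresholds to

$$W^\pm=4+\frac{2\tau\gamma_\mp(\gamma_\pm-3)}{\gamma_++\gamma_--3}+O(\tau^2). \tag{9}$$

These differ because $\gamma_+\neq\gamma_-$. Every sufficiently small $J>0$ therefore gives a roton threshold, with $v_c\simeq k_c\simeq\sqrt{2\Delta}$. In this limit the roton is an atom that changes channel and comes to rest, at a cost $\Delta-v^2/2$.

**(B) Nearly equal repulsions.** Fix any $0<\tau<1$ and $\gamma_-\ge0$, and put $\sigma=\gamma_-\tau$. As $\gamma_+\to\infty$, one eigenvalue in each sector diverges. The other eigenvectors tend to $(0,1)$ in $K^+$ and $(S,C)$ in $K^-$. Their eigenvalues converge, together with their derivatives, to

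$$\kappa_+=y+\sigma-W+\frac Wy,\qquad\kappa_-=\epsilon+\eta+\sigma-W+\frac{\eta W}{y}. \tag{10}$$

The function $\kappa_-$ is strictly convex in $\epsilon$. At $\epsilon=0$ it has slope $1-\eta W$, and it vanishes there when $W=(\eta+\sigma)/\tau$. Its first zero therefore lies at $\epsilon>0$ exactly when

$$\eta(\eta+\sigma)>\tau. \tag{11}$$

Solving $\kappa_-=\partial_\epsilon\kappa_-=0$ gives

$$\sqrt{W_c}=\sqrt\eta+\sqrt{2\eta-1+\sigma},\qquad\epsilon_c=\sqrt{\eta W_c}-1. \tag{12}$$

The other sector is still positive there, since $\kappa_+\ge2\sqrt W+\sigma-W$ and $\sqrt{W_c}<1+\sqrt{1+\sigma}$. Equation (11) thus gives a roton threshold for all sufficiently large $\gamma_+$. For equal couplings, $g_{12}=g_{11}$, it reads $\eta>(\sqrt5-1)/2$.

Restricting Eq. (7) to the two limiting eigenvectors gives both low branches in closed form:

$$\big[\epsilon y\kappa_--(\epsilon+\tau)\omega^2\big]\big[y\kappa_+-\omega^2\big]=4\eta W\epsilon^2\omega^2. \tag{13}$$

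Equation (5) has four fields, but *three is the minimum number for a Galilean-invariant theory of the form (1).* With two fields, Galilean invariance and uniform counterflow require two independent phase symmetries. Then $N=0$, and Eq. (3) forbids a roton.

With three fields of unit mass, take velocities $(v,0,-v)$, amplitudes $a_+=a_-$, and

$$U=\tfrac12\sum_{ij}g_{ij}|\psi_i\psi_j|^2+V_0|\psi_0|^2-2h\,\mathrm{Re}\,\psi_0^{*2}\psi_+\psi_- ,\qquad h>0.$$

The last term is a contact spin-changing collision, and $V_0$ is fixed by stationarity. In suitable units $N=ww^T$, with $w$ now the unit vector along $(1/a_+,-2/a_0,1/a_+)$. Let $\eta=a_0^2/(a_0^2+2a_+^2)$ and $\tau=1-\eta$.

The couplings $g_{ij}$ can be chosen to give any symmetric $M$. Give it the eigenvalue $\eta+\sigma$ along $(1,0,-1)$ and a large eigenvalue $\Lambda$ on the orthogonal plane, which also makes $U$ bounded below. Then $(1,0,-1)$ is an eigenvector of $K$ with eigenvalue exactly $\kappa_-$, while $K\geq\epsilon+\Lambda-W$ on the plane. Equations (8), (11) and (12) follow as before, now for a homogeneous gas in any dimension.

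*Roton Condensation Regime –* We return to Eq. (5) and pass through a roton threshold. The outcome is decided by a quartic coefficient $B$, defined below. *If $B>0$, a stationary supersolid grows continuously out of the uniform flow, and it is energetically stable at every wavelength.* We prove this first, using the standard reductions of pattern theory [14], and then compute $B$.

Conjugate both fields of the second species. This leaves $H$ unchanged and makes the two currents equal. Write $\psi_i=a_ie^{i\theta_i}$ and $\phi_i=b_ie^{i\theta_i}$, with $a_i>0$ and $b_i$ complex. Define

$$\rho_i=a_i^2+|b_i|^2,\qquad\Theta_i=(j-\mathrm{Im}\,b_i^*b_i')/\rho_i,\qquad j=nv,$$

where primes denote $\partial_z$. Completing a square (Routh's reduction) gives the exact identity

$$H-\mu\sum_i\int\rho_i=R+\sum_i\int\Big[\frac{\rho_i}2(\theta_i'-\Theta_i)^2+j\theta_i'\Big], \tag{14}$$

$$R=\int\Big\{U+\sum_i\Big[\frac{a_i'^2+|b_i'|^2-\rho_i\Theta_i^2}2-\mu\rho_i\Big]\Big\}.$$

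The term $j\theta_i'$ is constant at fixed phase winding. Every critical point of $R[a,b]$, together with $\theta_i'=\Theta_i$, is therefore a stationary state. It has the same currents and chemical potential as the uniform flow of speed $v$.

Let $L(k)$ be the Hessian of $R$ at the uniform state. Minimizing it over $\mathrm{Im}\,b_i$ returns $K$. This step is nonsingular even at $k=0$, because the relative phases are locked. At threshold, $L$ is thus positive except for one simple eigenvalue $\lambda(k,v)$. This eigenvalue vanishes at $\pm k_c$, with $\partial_v\lambda<0$ and $\lambda_2\equiv\partial_k^2\lambda/2>0$.

Give the critical eigenvector the form $Ae^{ik_cz}+\text{c.c.}$, and minimize $R$ over all other components of period $2\pi/k_c$. The implicit function theorem and translation invariance give a reduced energy density

$$\lambda(k_c,v)|A|^2+B|A|^4+O(|A|^6). \tag{15}$$

For $B>0$ and small $v-v_c>0$, it has a minimum at $|A|^2\simeq-\lambda/2B\propto v-v_c$. This is the periodic state.

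We must also test perturbations that do not share its period. Take $A$ real, and decompose the Hessian of $R$ by Bloch wavenumber $q$. For small $A$, it is positive by continuity unless $q$ is also small. For small $q$, eliminate the positive directions. This leaves a smooth Hermitian $2\times2$ matrix $T(q,A)$ acting on the waves $\pm k_c+q$, with four properties:

1. $T$ is even in $A$, because a half-period translation reverses $A$ and both basis vectors.
2. Reality of the Hessian gives $T_{--}(q)=T_{++}(-q)$ and $T_{+-}(q)=T_{+-}(-q)$.
3. At $A=0$, $T$ is diagonal, with entries $\lambda_2q^2+O(q^3)$.
4. At $q=0$, $T$ is the Hessian of Eq. (15). It has the translation zero mode and one positive eigenvalue, so $T_{\pm\pm}=|T_{+-}|=tA^2$ with $t=2B+O(A^2)$.

It follows that

$$T_{\pm\pm}=tA^2+\lambda_2q^2\pm O(|q|^3+A^2|q|)+O(q^4+A^2q^2),\qquad|T_{+-}|=tA^2+O(A^2q^2),$$

and hence

$$\det T=\lambda_2q^2\,(2tA^2+\lambda_2q^2)+O\big(q^2(q^2+A^2)^2\big). \tag{16}$$

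Both the trace and the determinant are positive for small $q\ne0$. By Eq. (14), the second variation of the full energy is therefore nonnegative at every Bloch wavenumber. In layers, transverse gradients only increase it.

On any whole number of periods, with the phase twist of the state held fixed, the second variation vanishes only on translation and the two phase rotations. The conserved left side of Eq. (14) is then a Lyapunov function. In one dimension, the state is consequently nonlinearly stable in the energy norm, up to these three symmetries.

None of the three zero modes changes the phase twist. Any additional twist thus costs strictly positive energy at second order, so both species retain their superfluid stiffness. In the cases below, the off-diagonal entry of the soft sector in Eq. (6) is nonzero. The critical vector then has a component along $e$, so the line density of each species is modulated at first order in $A$. The state is a supersolid.

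It remains to find the sign of $B$.

**(A) Weak tunnelling.** The coefficient $B$ depends only on the critical vector, the cubic and quartic terms of $R$, and the inverses of $L(0)$ and $L(2k_c)$. All of these converge as $\tau\to0$, since the critical vector stays in one symmetry sector.

At $\tau=0$ the critical mode is $b_i\propto e^{-ivz}$ with $|b_1|^2=|b_2|^2=\nu$ and $v^2=2\Delta$. It generates no second harmonic. With $a_i^2=n+\delta n$, the leading change of $R$ per species and unit length is

$$\tfrac12(g_{11}-v^2/n)\,\delta n^2+g_{12}\,\nu\,\delta n+\tfrac12g_{11}\nu^2 .$$

Minimizing over $\delta n$ gives $B\propto g_{11}-g_{12}^2/(g_{11}-2\Delta/n)$. Hence *every miscible mixture with $g_{11}>|g_{12}|>0$ has a stable supersolid at sufficiently weak tunnelling, provided that*

$$0<\Delta<\frac{n\,(g_{11}^2-g_{12}^2)}{2g_{11}}. \tag{17}$$

This inequality also implies the condition $g_{11}n>2\Delta$ for the roton.

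**(B) Nearly equal repulsions.** Use the four densities and two relative phases as coordinates. Then $\gamma_+$ enters only the quadratic part of $R$. As $\gamma_+\to\infty$, $B$ therefore converges to its value with the total density in each channel held fixed.

Scale $n$ to one. The constraint leaves $\rho_{1,2}\equiv\rho_\pm=1\pm s$, a common imbalance $c=a_i^2-|b_i|^2$, and the phases $\vartheta_\pm=-\arg b_{1,2}$. Up to constants and total derivatives, the integrand of $R$ is

$$\sum_\pm\Big\{\frac{(c'\pm s')^2}{8[1-(c\pm s)^2]}+\frac{\rho_\pm^2-c^2}{8\rho_\pm}\vartheta_\pm'^2+\frac{vc\vartheta_\pm'-v^2}{2\rho_\pm}-\frac S2\sqrt{\rho_\pm^2-c^2}\cos\vartheta_\pm\Big\}+\frac{\gamma_-}2(s^2+c^2)-Vc .$$

Put $c=C+\zeta$ and $\vartheta_\pm=\chi\pm\vartheta$. The critical mode involves $s$ and $\vartheta$, while $\zeta$ and $\chi$ are of second order. The terms needed through fourth order are

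$$R_2=\frac{s'^2+\zeta'^2}{4\tau}+\Big(\frac{\eta+\sigma}\tau-W\Big)\frac{s^2}2+\frac{1+\sigma}{2\tau}\zeta^2+\frac\tau4(\vartheta'^2+\chi'^2)+\frac\tau2(\vartheta^2+\chi^2)-vCs\vartheta'+v\zeta\chi',$$

$$R_3=\frac{C(\zeta s'^2+2\zeta'ss')}{2\tau^2}+\frac{C\zeta}2\Big[\frac{2+\eta}{\tau^2}s^2-\vartheta'^2-\vartheta^2\Big]-v\zeta s\vartheta'+\frac{1+\eta}2s\vartheta'\chi'+vCs^2\chi'+s\vartheta\chi,$$

$$R_4=\frac{1+3\eta}{4\tau^3}s^2s'^2-\frac\eta4s^2\vartheta'^2-vCs^3\vartheta'+\Big[\frac{\eta(4+\eta)}{8\tau^3}-\frac W2\Big]s^4-\frac\eta{4\tau}s^2\vartheta^2-\frac\tau{24}\vartheta^4 .$$

From here on $\epsilon=\epsilon_c$ and $W=W_c$, so that $vC=y/\sqrt2$. After a rescaling of $A$, the zero mode of $R_2$ is $s=\tau A\cos k_cz$, $\vartheta=\sqrt\epsilon\,A\sin k_cz$. Define

$$y_2=1+4\epsilon,\qquad f_0=2+\eta+\epsilon-\frac{2\epsilon(\epsilon+\tau)}\eta,\qquad f_2=f_0+6\epsilon-\frac{4y\epsilon(y_2+2\tau)}{\eta y_2}.$$

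Inserting the zero mode and integrating by parts turns $R_3$ into

$$A^2\Big\{\frac C4\big[f_0+(f_0+6\epsilon)\cos2k_cz\big]\zeta+\frac{\tau\sqrt\epsilon}2(y_2+2\tau)\sin(2k_cz)\,\chi\Big\}.$$

We average $R_4$, and then minimize $R_2+R_3$ over the mean of $\zeta$, the second harmonic of $\chi$, and the second harmonic of $\zeta$. These steps give, in order, the first four terms and the last three terms of

$$\frac{64B}\tau=3\eta(4+\eta)+(4+10\eta)\epsilon-\epsilon^2-\frac{12\tau(\epsilon+\tau)^2}\eta-\frac{2\eta f_0^2}{1+\sigma}-\frac{4\epsilon(y_2+2\tau)^2}{y_2}-\frac{\eta f_2^2}{\kappa_+(4\epsilon)}. \tag{18}$$

*Whenever Eq. (11) holds and Eq. (18) is positive, the stable supersolid exists for all sufficiently large $\gamma_+$.* If Eq. (18) is negative, the small-amplitude branch lies below $v_c$ and is a saddle.

For example, take $J=\Delta/10$ and $\gamma_-=31/6$. Equation (12) gives $W_c=25/6$ and $\epsilon_c=1$, and the right side of Eq. (18) is

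$$26.344-5.117-20.645-0.232\approx0.35>0 .$$

As a check, Eq. (18) reduces at small $\tau$ to $8\tau(\gamma_--1)+O(\tau^2)$. This agrees with the independently derived Eq. (17), which becomes $\gamma_->1$ when $\gamma_+\to\infty$.

Counterflow can thus produce the full sequence of phonon, maxon, soft roton and supersolid from local interactions, but only if a relative phase is locked. Our supersolid is established near threshold, within the two-channel model. Like any persistent current, it is a local energy minimum at fixed winding, and we have not addressed its decay by phase slips or its fate far above $v_c$. The sodium states $|F=1,m_F=\pm1\rangle$ are a natural candidate for an experiment. They are miscible, with equal self-interactions and $\gamma_-\ll\gamma_+$ [15], and their opposite magnetic moments allow a transverse field gradient to supply the bias $V$ in a double-well guide.

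---

[1] L. D. Landau, Phys. Rev. **60**, 356 (1941); J. Phys. USSR **11**, 91 (1947).

[2] L. P. Pitaevskii, JETP Lett. **39**, 511 (1984).

[3] F. Ancilotto, F. Dalfovo, L. P. Pitaevskii, and F. Toigo, Phys. Rev. B **71**, 104530 (2005); G. Baym and C. J. Pethick, Phys. Rev. A **86**, 023602 (2012).

[4] L. Chomaz *et al.*, Nat. Phys. **14**, 442 (2018); L. Tanzi *et al.*, Phys. Rev. Lett. **122**, 130405 (2019).

[5] J. Higbie and D. M. Stamper-Kurn, Phys. Rev. Lett. **88**, 090401 (2002); J.-R. Li *et al.*, Nature **543**, 91 (2017).

[6] S. Alperin and E. Timmermans, *Counterflow leads to roton spectra in locally interacting superfluids*, arXiv:2507.08985.

[7] C. K. Law, C. M. Chan, P. T. Leung, and M.-C. Chu, Phys. Rev. A **63**, 063612 (2001); M. Abad, A. Recati, S. Stringari, and F. Chevy, Eur. Phys. J. D **69**, 126 (2015).

[8] M. Abad and A. Recati, Eur. Phys. J. D **67**, 148 (2013).

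[9] P. O. Fedichev and G. V. Shlyapnikov, Phys. Rev. A **63**, 045601 (2001).

[10] G. E. Volovik, JETP Lett. **75**, 418 (2002); H. Takeuchi, N. Suzuki, K. Kasamatsu, H. Saito, and M. Tsubota, Phys. Rev. B **81**, 094517 (2010).

[11] A. Usui and H. Takeuchi, Phys. Rev. A **91**, 063635 (2015).

[12] D. C. Roberts and S. Rica, Phys. Rev. Lett. **102**, 025301 (2009).

[13] G. I. Martone, A. Recati, and N. Pavloff, Phys. Rev. Research **3**, 013143 (2021).

[14] W. Eckhaus, *Studies in Non-Linear Stability Theory* (Springer, 1965); A. Mielke, Commun. Math. Phys. **189**, 829 (1997).

[15] T. Bienaimé *et al.*, Phys. Rev. A **94**, 063652 (2016).
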